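\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Two Alternatives Are Enough When the Winner Stays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study urns that learn from pairwise comparisons which need not be transitive. It is known that reinforcing the winner among three sampled alternatives finds the maximal lottery of a tournament, and that sampling two can fail. We show that two are enough if the winner is kept for the next comparison. The urn then converges almost surely to a maximal lottery, for every comparison matrix. We also prove that, for each tournament, the original process converges for every sufficiently large sample size, and that a win-stay, lose-redraw rule converges to equilibrium in every finite zero-sum game.
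\end{abstract}

\section{Introduction}\label{Intro}

Maximal lotteries are a standard answer to cyclic comparisons. They are the lotteries that no alternative beats more than half of the time. Reinforcement is the idea that an alternative which did well in the past should be tried more often in the future. We ask when reinforcement, fed only with the outcomes of pairwise comparisons, finds a maximal lottery.

\citet{laslier2017} study this question with an urn. In each period, $m$ balls are drawn and compared one after another, the winner of each comparison meets the next ball, and a copy of the last winner is added to the urn. They prove that the urn converges almost surely to the maximal lottery of any tournament when $m=3$, and that it can fail to converge when $m=2$. This leaves open what longer chains of comparisons do. To our knowledge, no convergence theorem for general tournaments is known at any $m\geq4$. The question also arises in ecology, where $m$ is the number of seedlings that compete for a gap in a forest \citep{grilli2017}.

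To see the difficulty, consider a committee with three proposals, in which $x$ beats $y$, $y$ beats $z$, and $z$ beats $x$. An urn rich in $x$ rewards $z$. It then becomes rich in $z$ and rewards $y$. With two fresh draws per period, nothing damps this rotation. Now suppose that the committee keeps the winning proposal as its status quo. A proposal that is hard to beat is then rewarded in every period of a long reign. The length of a reign is convex in the probability of winning, and this convexity pulls the urn toward the center.

Our first goal is to turn this observation into a theorem. Under the \emph{incumbent rule}, each period has a single comparison, between the previous winner and one ball from the urn. We show that the urn converges almost surely to a maximal lottery. The result allows noisy comparisons, ties, and multiple maximal lotteries, and the rule has no parameter. The proof rests on a potential that tracks both the number of balls of each type and the number of balls able to beat that type.

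Our second goal is to treat the original process. We show that, for each tournament, there is a threshold $m_0$ such that the urn converges almost surely for every $m\geq m_0$. Here we fall short of a complete answer. Our threshold depends on the tournament, and the finitely many sample sizes between $4$ and $m_0$ remain open.

Section \ref{Model} sets up the model. Section \ref{Examples} uses examples to show where the known argument stops. Section \ref{Convergence} states our results, and Section \ref{Discussion} discusses them along with the related literature. Proofs and an extension to two-player games are in the appendix.

\section{Model}\label{Model}
\subsection{Preliminaries}

Let $X$ be a finite set of alternatives, and let $\Delta(X)$ be the set of lotteries on $X$.

\begin{definition}
A function $H:X\times X\to[0,1]$ is a \textbf{comparison matrix} if $H(x,y)+H(y,x)=1$ for all $x,y\in X$. It is a \textbf{tournament} if $H(x,y)\in\{0,1\}$ whenever $x\neq y$.
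\end{definition}

We read $H(x,y)$ as the probability that $x$ beats $y$. Put $G(x,y)=2H(x,y)-1$, so that $G$ is skew-symmetric. For $p\in\Delta(X)$, define
\[
a_p(x)=\sum_y H(x,y)p(y),\qquad \ell_p(x)=1-a_p(x),\qquad v_p(x)=(Gp)(x)=2a_p(x)-1.
\]
These are the winning probability, the losing probability, and the margin of $x$ against $p$. Since $H(x,x)=1/2$, we have $\ell_p(x)\geq p(x)/2$. We drop the subscript $p$ when it is clear.

\begin{definition}
A lottery $r$ is \textbf{maximal} if $a_r(x)\leq 1/2$ for every $x\in X$.
\end{definition}

We use two published facts. First, for every real skew-symmetric matrix $G$ there is a vector $r\geq0$ such that $Gr\leq0$ and every coordinate of $r-Gr$ is positive \citep{tucker1956}. Normalize such a vector to a lottery $p^*$, let $E$ be its support, and put $g=-Gp^*$. Then $p^*$ is maximal. As $p^*\cdot Gp^*=0$, the vector $g$ is zero on $E$ and positive off $E$. Every maximal lottery $r$ is supported in $E$, because $g\cdot r=p^*\cdot Gr\leq0$. We call $E$ the \textbf{essential set}. Second, every tournament has exactly one maximal lottery \citep{fisher1992,laffond1993}.

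For a maximal lottery $r$, define
\[
\Psi_r(p)=\sum_x r(x)v_p(x)+\sum_x r(x)v_p(x)^2 .
\]
The first sum equals $-p\cdot Gr\geq0$, so $0\leq\Psi_r\leq2$. We write $\Psi=\Psi_{p^*}$. Its first sum is $g\cdot p$, and its set of zeros is
\[
Z=\{p\in\Delta(X): p=0\text{ off }E,\ Gp=0\text{ on }E\}.
\]
If $p\in Z$, then $(1-\epsilon)p^*+\epsilon p$ is maximal for small $\epsilon>0$. Hence $Z$ lies in the linear span of the maximal lotteries, and $Z=\{p^*\}$ when the maximal lottery is unique.

\subsection{The Comparison Process}

Each lottery $p$ defines a Markov chain $M_p$ on $X$. The state is an incumbent $y$. A challenger $x$ is drawn from $p$ and takes over with probability $H(x,y)$. If the incumbent has distribution $q$, then the next incumbent has distribution
\begin{equation}\label{Step}
(qM_p)(x)=a_p(x)q(x)+p(x)\sum_yH(x,y)q(y).
\end{equation}
Let $q_1=p$ and $q_{j+1}=q_jM_p$, so that $q_j$ is the distribution of the winner among $j$ draws. Put $b_j(x)=\sum_yH(x,y)q_j(y)$. By Equation \ref{Step}, $q_j(x)=p(x)z_j(x)$, where
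\begin{equation}\label{Growth}
z_1(x)=1,\qquad z_{j+1}(x)=a_p(x)z_j(x)+b_j(x).
\end{equation}

At time $t=0,1,\dots$ the urn holds $N_t(x)$ balls of type $x$, with $N_0(x)\geq1$ for every $x$. It has $n_t=n_0+t$ balls in total and composition $p_t=N_t/n_t$. Between times $t$ and $t+1$, one ball of type $c_{t+1}$ is added. We write $\mathcal F_t$ for the history at time $t$.

\begin{definition}
Under the \textbf{$m$-sample rule}, $c_{t+1}$ is drawn from $q_m$, computed at $p=p_t$. Under the \textbf{incumbent rule}, $c_0$ is arbitrary and $c_{t+1}$ is drawn from $M_{p_t}(c_t,\cdot)$.
\end{definition}

The incumbent rule differs from the $2$-sample rule only in that one of the two contestants is the previous winner.

\section{Examples}\label{Examples}

The potential of \citet{laslier2017} is, in essence, $\sum_xr(x)\log p_t(x)$ for a maximal lottery $r$. Under the $m$-sample rule, its expected change is $(\sum_xr(x)z_m(x)-1)/n_t$ to first order. Our first example recalls why it works for three samples, and our second shows that it does not work for four.

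\begin{example}[Two and Three Samples]
We have $z_2=1+v$. In the three-cycle, $r$ is uniform and $\sum_xr(x)z_2(x)=1$, so there is no first-order drift. In contrast, $z_3=2a^2+b_2$. For any comparison matrix and any maximal lottery $r$, both $a$ and $b_2$ have mean at least $1/2$ under $r$. Thus $\sum_xr(x)z_3(x)\geq1$.
\end{example}

\begin{example}[Four Samples]\label{Four}
Let $X=\{x_1,x_2,y_1,y_2\}$. Suppose that $x_1$ and $x_2$ tie, that $y_1$ beats $y_2$, and that $x_i$ beats $y_j$ if $i=j$ and loses to it otherwise. The uniform lottery $r$ on $\{x_1,x_2\}$ is maximal. Let $p(y_2)=u$ and $p(y_1)=1-u$. Then $q_j(y_2)=u^j$, and Equation \ref{Growth} gives
\[
z_4(x_1)=2(1-u)^3+(1-u)(1-u^2)+1-u^3,\qquad z_4(x_2)=4u^3 .
\]
It follows that $\sum_xr(x)z_4(x)-1=(2u-1)(u^2+3u-2)/2$. This is negative at $u=11/20$, and by continuity at nearby lotteries with full support.
\end{example}

The trouble in Example \ref{Four} is that $z_m$ contains products of $a$ with the $b_j$. Maximality controls the mean of each factor but not the mean of a product. The next section cancels these products with a second term in the potential.

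\section{Convergence}\label{Convergence}

Let $D_t(x)=\sum_yH(y,x)N_t(y)=n_t\ell_{p_t}(x)$. This is the expected number of balls in the urn that would beat $x$. Our potential is $\sum_xr(x)w_t(x)$, where
\[
w_t(x)=\log N_t(x)+\log D_t(x)-2\log n_t\leq0 .
\]
When $x$ displaces an incumbent, $N_t(x)$ grows for a reign of mean length about $1/\ell(x)$. When the incumbent is a type that beats $x$, it is $D_t(x)$ that grows. The following identity says that, in a steady state, the total of these two effects does not depend on who the incumbents are.

\begin{proposition}\label{Balance}
Let $p$ have full support, and let $\pi$ be a stationary distribution of $M_p$. Then, for every $x$,
\[
\frac{\pi(x)}{p(x)}+\frac{\sum_yH(y,x)\pi(y)}{\ell_p(x)}=\frac1{\ell_p(x)} .
\]
Further, $\sum_xr(x)/\ell_p(x)-2\geq\Psi_r(p)$ for every maximal lottery $r$.
\end{proposition}

\subsection{The Incumbent Rule}

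Proposition \ref{Balance} concerns a frozen urn. In the actual process the urn changes, and $M_{p_t}$ can mix arbitrarily slowly when some types are rare. We prove a version of the identity along sample paths which needs no estimate of mixing times.

\begin{theorem}\label{IncumbentThm}
Fix any comparison matrix, initial urn, and initial incumbent. Under the incumbent rule, $p_t$ converges almost surely. Its limit is a maximal lottery whose support is the essential set.
\end{theorem}

The urn records past winners, so the frequencies with which the alternatives hold office converge to the same lottery. In a tournament, the limit is the unique maximal lottery. With ties, the limit may be random.

\subsection{Fixed Sample Sizes}

Under the $m$-sample rule, the drift of our potential with $r=p^*$ is, to first order, $\Gamma_m(p_t)/n_t$, where
\[
\Gamma_m(p)=\sum_xp^*(x)\left[z_m(x)+\frac{1-b_m(x)}{\ell_p(x)}\right]-2 .
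\]
The distribution $q_m$ is not stationary, so Proposition \ref{Balance} holds only up to an error. An error that is merely small would give only approximate convergence. The next result shows that the error is small relative to $\Psi$, even as $\Psi$ vanishes.

\begin{proposition}\label{Drift}
Suppose that the maximal lottery is unique. There is an $m_0$ such that $\Gamma_m(p)\geq\Psi(p)/8$ for every $m\geq m_0$ and every $p$ with full support.
\end{proposition}

\begin{theorem}\label{SampleThm}
Suppose that the maximal lottery is unique, as it is in every tournament. For every $m\geq m_0$ and every initial urn, $p_t$ converges almost surely to $p^*$ under the $m$-sample rule.
\end{theorem}

There are finitely many tournaments on $X$, so one threshold serves all of them. The proof also allows the sample size to depend on the history, provided that it is always at least $m_0$.

\section{Discussion}\label{Discussion}

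The failure of the $2$-sample rule is not caused by a shortage of comparisons. One comparison per period is enough, as long as its winner takes part in the next one. Appendix \ref{TwoPlayers} carries this conclusion to arbitrary zero-sum games between two players who do not observe each other's actions.

We leave two questions. The first is whether $m_0=4$ works for every tournament. Our threshold comes from a compactness argument, and we give no explicit bound on it. Example \ref{Four} shows that one potential fails at $m=4$, but it is not a counterexample to convergence. The second question is the rate of convergence.

\subsection{Related Literature}

Maximal lotteries go back to \citet{kreweras1965} and \citet{fishburn1984}. The chain $M_p$ with uniform $p$ defines the Markov solution of a tournament \citep{laslier1997}. Our closest predecessor is \citet{laslier2017}. We take from them the urn, the chain $M_p$, and the method of weighting logarithms of ball counts by a maximal lottery to get a submartingale. The same weighted sum of logarithms is a conserved quantity of zero-sum replicator dynamics with an interior equilibrium \citep{akin1984}. Our additions are the term $\log D_t(x)$, the pathwise identity behind Theorem \ref{IncumbentThm}, and the relative error bound behind Theorem \ref{SampleThm}.

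\citet{grilli2017} study deterministic versions of the sampling dynamics and find that interactions among three or more individuals stabilize competition. \citet{brandl2024} use two draws per period in an urn of fixed size with mutations. They obtain approximate maximal lotteries when the urn is large and mutations are rare. Theorem \ref{IncumbentThm} gives exact convergence with one draw per period and no mutations.

The incumbent rule is a reinforced random walk; see \citet{pemantle2007} for a survey. Such walks are usually analyzed by solving a Poisson equation for the frozen chain \citep{benaim1997}. The shift of indices in our proof is an explicit, truncated form of that device.

Finally, staying after a win and moving after a loss is an old rule for bandits \citep{robbins1952}. In constant-sum games, \citet{beggs2005} proves that Erev--Roth reinforcement earns the value, and obtains convergence of strategies in $2\times2$ games. \citet{cai2023} obtain last-iterate convergence with rates from bandit feedback, using schedules for step sizes and regularization. The rule in Appendix \ref{TwoPlayers} has no rate guarantee, but it needs no schedule.

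\appendix

\section{Proofs for Section \ref{Convergence}}

We write $a_t$ and $\ell_t$ for $a_{p_t}$ and $\ell_{p_t}$. We write $\alpha_t\approx\beta_t$ if $\alpha_t-\beta_t$ converges almost surely to a finite limit. Sums indexed by $s$ run over $0\leq s<t$ unless stated otherwise.

\subsection{Preliminary Lemmas}

The lemmas in this subsection hold for any rule that adds one ball per period. Put
\[
f_s(x)=\frac{\one\{c_{s+1}=x\}}{N_s(x)}+\frac{H(c_{s+1},x)}{D_s(x)}-\frac2{n_s}.
\]

\begin{lemma}\label{Logs}
The sequence $w_t(x)-\sum_sf_s(x)$ converges, and it is bounded by a non-random constant.
\end{lemma}

\begin{proof}
Let $u_s\geq1/2$ be a sequence with increments $\eta_s\in[0,1]$. Then $u_{s+1}\leq3u_s$, and
\[
0\leq\frac{\eta_s}{u_s}-\log\frac{u_{s+1}}{u_s}\leq\frac{\eta_s^2}{2u_s^2}\leq\frac32\left(\frac1{u_s}-\frac1{u_{s+1}}\right).
\]
The right side sums to at most $3$. Apply this to $N_s(x)$, $D_s(x)$, and $n_s$.
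\end{proof}

\begin{lemma}\label{Shift}
Fix $x$, and write $I_s=\one\{c_s=x\}$ and $N_s=N_s(x)$. Let $J_s$ and $\phi_s$ be adapted sequences with $0\leq J_s\leq I_s$, $|\phi_s|\leq C$, and $|\phi_{s+1}-\phi_s|\leq C/n_s$ for a constant $C$. Then
\[
\sum_s\frac{\phi_s\E[J_{s+1}\mid\mathcal F_s]}{N_s}\approx\sum_s\frac{\phi_sJ_{s+1}}{N_s}\approx\sum_s\frac{\phi_sJ_s}{N_s}.
\]
\end{lemma}

\begin{proof}
Since $I_{s+1}=N_{s+1}-N_s$, we have $\sum_{s\geq0}I_{s+1}/N_s^2\leq\sum_{j\geq1}j^{-2}<2$. The difference of the first two sums is a martingale with second moment at most $C^2\,\E\sum_sI_{s+1}/N_s^2\leq2C^2$, so it converges. The third sum minus the second equals
\[
\frac{\phi_0J_0}{N_0}-\frac{\phi_tJ_t}{N_t}+\sum_sJ_{s+1}\left(\frac{\phi_{s+1}}{N_{s+1}}-\frac{\phi_s}{N_s}\right).
\]
Each summand is at most $2CI_{s+1}/N_s^2$ in absolute value, because $n_s\geq N_s$. Finally, $J_t/N_t\to0$, because either $N_t\to\infty$ or $I_t=0$ for all large $t$.
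\end{proof}

\begin{lemma}\label{Vanish}
Let $F:\Delta(X)\to[0,\infty)$ be Lipschitz. On any path with $\sum_{s\geq0}F(p_s)/n_s<\infty$, we have $F(p_t)\to0$.
\end{lemma}

\begin{proof}
There is a constant $C$ with $|F(p_{s+1})-F(p_s)|\leq C/n_s$. Suppose that $F(p_t)\geq2\epsilon>0$. Let $t'$ be the first later time at which $F<\epsilon$. It exists because $\sum_{s\geq0}1/n_s=\infty$. Then
\[
\epsilon\leq C\sum_{t\leq s<t'}\frac1{n_s}\leq\frac C\epsilon\sum_{s\geq t}\frac{F(p_s)}{n_s},
\]
which is impossible for large $t$.
\end{proof}

\subsection{Proof of Proposition \ref{Balance}}

\begin{proof}
By Equation \ref{Step}, stationarity means that $\ell(x)\pi(x)=p(x)\sum_yH(x,y)\pi(y)$. The identity follows from $H(x,y)+H(y,x)=1$. Next, since $\ell=(1-v)/2$,
\begin{equation}\label{Convex}
\frac1\ell-2=\frac v\ell=2v+\frac{v^2}\ell\geq2v+v^2 .
\end{equation}
Average this under $r$ and use $\sum_xr(x)v(x)\geq0$.
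\end{proof}

\subsection{Proof of Theorem \ref{IncumbentThm}}

We begin with the pathwise form of Proposition \ref{Balance}.

\begin{lemma}\label{Pathwise}
Fix $x\in X$ and $K\geq1$, and let $k_s(x)=\min\{1/\ell_s(x),K\}$. Under the incumbent rule there is a nondecreasing sequence $U_t(x)\geq0$ such that
\[
w_t(x)\approx\sum_s\frac{k_s(x)-2}{n_s}+U_t(x).
\]
\end{lemma}

\begin{proof}
We suppress the argument $x$ and put $I_s=\one\{c_s=x\}$. We have $|\ell_{s+1}-\ell_s|\leq1/n_s$, and the map $\ell\mapsto\min\{1/\ell,K\}$ is Lipschitz. Hence both $k_s$ and $k_sa_s$ can serve as $\phi_s$ in Lemma \ref{Shift}. Equation \ref{Step} gives
\[
\E[I_{s+1}\mid\mathcal F_s]=a_sI_s+p_s(x)H(x,c_s).
\]
Multiply by $k_s/N_s$, sum, and apply Lemma \ref{Shift} twice:
\[
\sum_s\frac{k_sI_{s+1}}{N_s}\approx\sum_s\frac{k_sa_sI_s}{N_s}+\sum_s\frac{k_sH(x,c_s)}{n_s}\approx\sum_s\frac{k_sa_sI_{s+1}}{N_s}+\sum_s\frac{k_sH(x,c_s)}{n_s}.
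\]
Since $1-a_s=\ell_s$, this says that
\begin{equation}\label{Own}
\sum_sk_s\ell_s\frac{I_{s+1}}{N_s}\approx\sum_s\frac{k_sH(x,c_s)}{n_s}.
\end{equation}
The sequence $k_s/n_s$ tends to zero and has increments of order $n_s^{-2}$. Using $D_s=n_s\ell_s$ and shifting the index, we get
\begin{equation}\label{Rivals}
\sum_sk_s\ell_s\frac{H(c_{s+1},x)}{D_s}=\sum_s\frac{k_sH(c_{s+1},x)}{n_s}\approx\sum_s\frac{k_sH(c_s,x)}{n_s}.
\end{equation}
The right sides of Equations \ref{Own} and \ref{Rivals} add up to $\sum_sk_s/n_s$. The claim now follows from Lemma \ref{Logs} with
\[
U_t=\sum_s(1-k_s\ell_s)\left(\frac{I_{s+1}}{N_s}+\frac{H(c_{s+1},x)}{D_s}\right),
\]
which is nondecreasing because $k_s\ell_s\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IncumbentThm}]
Fix a maximal lottery $r$, let $\rho$ be its smallest positive coordinate, and take $K=4/\rho$. We claim that
\[
\sum_xr(x)k_s(x)-2\geq\Psi_r(p_s).
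\]
If $1/\ell_s(x)\leq K$ on the support of $r$, this is Proposition \ref{Balance}. Otherwise the left side is at least $\rho K-2=2\geq\Psi_r(p_s)$.

By Lemma \ref{Pathwise}, $\sum_xr(x)w_t(x)$ is therefore the sum of a convergent sequence and a nondecreasing sequence whose increments are at least $\Psi_r(p_s)/n_s$. It is also at most zero. Hence, almost surely,
\begin{equation}\label{Limit}
\sum_xr(x)w_t(x)\text{ has a finite limit}\quad\text{and}\quad\sum_{s\geq0}\frac{\Psi_r(p_s)}{n_s}<\infty .
\end{equation}
Choose finitely many maximal lotteries, including $p^*$, whose span contains $Z$. We work on the event that (\ref{Limit}) holds for each of them.

Lemma \ref{Vanish} gives $\Psi(p_t)\to0$. Thus every limit point of $p_t$ lies in $Z$, and $\ell_t(x)\to1/2$ for $x\in E$. Recall that $w_t(x)=\log p_t(x)+\log\ell_t(x)$, with both terms nonpositive. Taking $r=p^*$ in (\ref{Limit}) shows that $p_t(x)$ stays bounded away from zero for $x\in E$. Every maximal lottery is supported in $E$, so (\ref{Limit}) and linearity show that $\sum_{x\in E}\zeta(x)\log p_t(x)$ converges for each $\zeta\in Z$. If $\zeta$ and $\zeta'$ are limit points of $p_t$, it follows that
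\[
\sum_{x\in E}\bigl(\zeta(x)-\zeta'(x)\bigr)\bigl(\log\zeta(x)-\log\zeta'(x)\bigr)=0 .
\]
Every term is nonnegative, so $\zeta=\zeta'$. Thus $p_t$ converges to a lottery $p_\infty$ with support $E$.

Finally, suppose that $a_{p_\infty}(y)>1/2$ for some $y$. With $K=3$, the sequence $k_s(y)$ converges to a number larger than $2$. Lemma \ref{Pathwise} then gives $w_t(y)\to\infty$, which contradicts $w_t(y)\leq0$. So $p_\infty$ is maximal almost surely.
\end{proof}

\subsection{Proof of Proposition \ref{Drift}}

\begin{proof}
We split the lotteries into two regions, according to whether $\max_xa_p(x)$ exceeds $0.525$.

\medskip\noindent\emph{Case 1: $\max_xa_p(x)\geq0.525$.} This region is compact and does not contain $p^*$. As $Z=\{p^*\}$, there is a $\gamma>0$ with $\Psi\geq\gamma$ on the region.

Let $\epsilon_j=\max_{p\in\Delta(X)}\|q_{j+1}-q_j\|_1$. We claim that $\epsilon_j$ decreases to zero. The function $p\mapsto\|q_{j+1}-q_j\|_1$ is continuous. It is nonincreasing in $j$, because $M_p$ is a stochastic matrix. For fixed $p$, the chain stays in the support of $p$, where every state has a positive holding probability. All of its recurrent classes are therefore aperiodic, and $q_j$ converges. The claim follows from Dini's theorem.

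Take $L\geq3$ and $m>L$, and let $\varphi(a)=\sum_{i=0}^{L-1}a^i$. Iterating Equation \ref{Growth} gives $z_m\geq\sum_{i=0}^{L-1}a^ib_{m-1-i}$. Each $b_{m-1-i}$ in this sum is at least $b_m-L\epsilon_{m-L}$. We also have $1/\ell\geq\varphi(a)$. Hence
\[
z_m+\frac{1-b_m}\ell\geq\varphi(a)-L^2\epsilon_{m-L}.
\]
Now $\varphi(1/2)=2-2^{1-L}$, $\varphi'(1/2)\geq2$, and $\varphi''\geq2$ on $[0,1]$. Expand $\varphi$ around $1/2$, use $a-1/2=v/2$, and average under $p^*$. Since $\sum_xp^*(x)v(x)\geq0$, we get
\[
\Gamma_m\geq\frac\Psi4-2^{1-L}-L^2\epsilon_{m-L}.
\]
Choose $L$ with $2^{1-L}\leq\gamma/16$. For all large $m$ we have $L^2\epsilon_{m-L}\leq\gamma/16$, and then $\Gamma_m\geq\Psi/8$ on this region.

\medskip\noindent\emph{Case 2: $\max_xa_p(x)\leq0.525$.} Below, $C$ denotes constants that depend only on $H$. Put $\delta_j=z_{j+1}-z_j=b_j-\ell z_j$. Then $z_m+(1-b_m)/\ell=(1-\delta_m)/\ell$, so Proposition \ref{Balance} gives
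\begin{equation}\label{Error}
\Gamma_m\geq\Psi-\sum_xp^*(x)\frac{\delta_m(x)}{\ell(x)}.
\end{equation}
We bound the last sum. Define $(Sf)(x)=\frac12\sum_yG(x,y)p(y)f(y)$. The vector $q_{j+1}-q_j=p\,\delta_j$ sums to zero, so $b_{j+1}-b_j=S\delta_j$. By Equation \ref{Growth},
\begin{equation}\label{Recursion}
\delta_1=v,\qquad\delta_{j+1}=a\,\delta_j+S\delta_j .
\end{equation}

Let $\|f\|^2=\sum_xp(x)f(x)^2$. In an orthonormal basis for this norm, $S$ has the real skew-symmetric matrix $\frac12\sqrt{p(x)}\,G(x,y)\sqrt{p(y)}$. The Frobenius norm of this matrix is at most $1/2$, and its nonzero singular values come in equal pairs. Hence $\|S\|\leq1/\sqrt8<0.36$. Equation \ref{Recursion} now gives $\|\delta_j\|\leq0.9^{j-1}\|v\|$. Since $|(Sf)(x)|\leq\|f\|/2$ for each $x$, a second induction gives
\[
|\delta_j(x)|\leq2\cdot0.9^{j-1}\bigl(|v(x)|+\|v\|\bigr).
\]
Recall that $\Psi=g\cdot p+\sum_xp^*(x)v(x)^2$, that $p^*>0$ on $E$, and that $g>0$ off $E$. Thus $|v(x)|\leq C\sqrt\Psi$ for $x\in E$. Splitting the sum into $E$ and its complement also gives $\|v\|^2\leq C\Psi$. Consequently,
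\begin{equation}\label{Decay}
|\delta_j(x)|\leq C\,0.9^j\sqrt\Psi\ \text{ for }x\in E,\qquad|\delta_j(x)|\leq C\,0.9^j\ \text{ for all }x\in X.
\end{equation}

Let $T_j=\sum_xp^*(x)\delta_j(x)$, so that $T_1=g\cdot p\leq\Psi$. Average Equation \ref{Recursion} under $p^*$, using $a=(1+v)/2$ and $\sum_xp^*(x)G(x,y)=g(y)$:
\[
T_{j+1}=\frac12T_j+\frac12\sum_xp^*(x)v(x)\delta_j(x)+\frac12\sum_yg(y)p(y)\delta_j(y).
\]
By (\ref{Decay}), each of the two sums is at most $C\,0.9^j\Psi$ in absolute value. It follows that $|T_j|\leq C\,0.9^j\Psi$. Finally, by Equation \ref{Convex} and $\ell\geq0.475$,
\[
\left|\sum_xp^*(x)\frac{\delta_m(x)}{\ell(x)}\right|=\left|2T_m+\sum_xp^*(x)\frac{v(x)\delta_m(x)}{\ell(x)}\right|\leq C\,0.9^m\Psi .
\]
With (\ref{Error}), this gives $\Gamma_m\geq\Psi/2$ on this region for all large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{SampleThm}}

\begin{proof}
Under the $m$-sample rule,
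\[
\E\left[\sum_xp^*(x)f_s(x)\,\Big|\,\mathcal F_s\right]=\frac{\Gamma_m(p_s)}{n_s}\geq\frac{\Psi(p_s)}{8n_s}
\]
by Proposition \ref{Drift}. By Lemma \ref{Logs} and $w_t\leq0$, the sum $\sum_s\sum_xp^*(x)f_s(x)$ is bounded above by a non-random constant. Taking expectations shows that $\sum_{s\geq0}\Psi(p_s)/n_s$ has a finite mean, so it is finite almost surely. Lemma \ref{Vanish} gives $\Psi(p_t)\to0$. The only zero of $\Psi$ on the compact set $\Delta(X)$ is $p^*$, so $p_t\to p^*$.
\end{proof}

\section{When There Are Two Players}\label{TwoPlayers}

We now drop the symmetry of the comparisons. A row player and a column player have finite sets of actions. When they play $(i,j)$, the row player wins with probability $A(i,j)\in(0,1)$, and the column player wins otherwise. Every finite zero-sum game takes this form after an affine change of payoffs. Let $\omega$ be the value of $A$.

Each player has an urn that contains at least one ball for each of their own actions. Both urns have $n_t=n_0+t$ balls at time $t$, and their compositions are $p_t$ and $q_t$.

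\begin{definition}
Under the \textbf{win-stay, lose-redraw rule}, the players start from any pair $(i_0,j_0)$. The winner of the contest $(i_t,j_t)$ repeats their action, and the loser draws an action from their own urn. This determines $(i_{t+1},j_{t+1})$, and each player adds a ball of their new action to their urn.
\end{definition}

A player needs to observe only whether they won.

\begin{theorem}\label{GameThm}
Under the win-stay, lose-redraw rule, $(p_t,q_t)$ converges almost surely to a Nash equilibrium of $A$.
\end{theorem}

\begin{proof}
Put $B(i,j)=1-A(i,j)$, $A_s=A(i_s,j_s)$, and $B_s=1-A_s$. The history $\mathcal F_s$ includes $(i_s,j_s)$ but not the outcome of that contest. The losing probabilities against the two urns are
\[
\ell_s(i)=\sum_jB(i,j)q_s(j),\qquad\ell'_s(j)=\sum_iA(i,j)p_s(i).
\]
All of these numbers are bounded away from zero. We first show that, for every $i$ and $j$,
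\begin{align}
\log p_t(i)+\log\ell_t(i)&\approx\sum_s\frac1{n_s}\left(\frac{B_s}{\ell_s(i)}-1\right),\label{Row}\\
\log q_t(j)+\log\ell'_t(j)&\approx\sum_s\frac1{n_s}\left(\frac{A_s}{\ell'_s(j)}-1\right).\label{Column}
\end{align}
By symmetry it is enough to prove (\ref{Row}). Fix $i$, and write $N_s=n_sp_s(i)$, $\ell_s=\ell_s(i)$, $I_s=\one\{i_s=i\}$, and $J_s=I_sA(i,j_s)$. Conditioning on who wins gives
\begin{align*}
\E[I_{s+1}\mid\mathcal F_s]&=J_s+B_sp_s(i),\\
\E[J_{s+1}\mid\mathcal F_s]&=(1-\ell_s)J_s+B_sp_s(i)A(i,j_s),\\
\E[B(i,j_{s+1})\mid\mathcal F_s]&=B_sB(i,j_s)+A_s\ell_s .
\end{align*}
Apply Lemma \ref{Shift} to the first line with $\phi_s=1$ and to the second with $\phi_s=1/\ell_s$. This yields
\[
\sum_s\frac{I_{s+1}}{N_s}\approx\sum_s\frac{J_s}{N_s}+\sum_s\frac{B_s}{n_s},\qquad\sum_s\frac{J_s}{N_s}\approx\sum_s\frac{B_sA(i,j_s)}{n_s\ell_s}.
\]
Divide the third line by $n_s\ell_s$. The resulting martingale has increments of order $1/n_s$, so it converges, and
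\[
\sum_s\frac{B(i,j_{s+1})}{n_s\ell_s}\approx\sum_s\frac{B_sB(i,j_s)}{n_s\ell_s}+\sum_s\frac{A_s}{n_s}.
\]
As in Lemma \ref{Logs}, $\log N_t\approx\sum_sI_{s+1}/N_s$, $\log(n_t\ell_t)\approx\sum_sB(i,j_{s+1})/(n_s\ell_s)$, and $\log n_t\approx\sum_s1/n_s$. Adding these relations and using $A+B=1$ proves (\ref{Row}).

For optimal strategies $r$ and $r'$ of the two players, define
\[
\Phi_r(q_s)=(1-\omega)\sum_i\frac{r(i)}{\ell_s(i)}-1,\qquad\Phi'_{r'}(p_s)=\omega\sum_j\frac{r'(j)}{\ell'_s(j)}-1 .
\]
Optimality gives $\sum_ir(i)\ell_s(i)\leq1-\omega$ and $\sum_jr'(j)\ell'_s(j)\leq\omega$. Both functions are thus nonnegative by Jensen's inequality. Weight (\ref{Row}) by $(1-\omega)r(i)$ and (\ref{Column}) by $\omega r'(j)$, and let $W_t(r,r')\leq0$ be the sum of the left sides. Since $A_s+B_s=1$,
\[
W_t(r,r')\approx\sum_s\frac{B_s\Phi_r(q_s)+A_s\Phi'_{r'}(p_s)}{n_s}.
\]
Hence $W_t(r,r')$ converges almost surely. By Lemma \ref{Vanish}, $\Phi_r(q_t)\to0$ and $\Phi'_{r'}(p_t)\to0$.

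Every matrix game has optimal strategies $p^*$ and $q^*$ such that $p^*(i)>0$ exactly when $(Aq^*)(i)=\omega$, and $q^*(j)>0$ exactly when $(p^*A)(j)=\omega$ \citep{goldman1956}. Let $E_1$ and $E_2$ be their supports. These contain the supports of all optimal strategies. Take $(r,r')=(p^*,q^*)$. The equality case of Jensen's inequality shows that every limit point of $p_t$ lies in
\[
Z_1=\{p: p=0\text{ off }E_1,\ pA=\omega\text{ on }E_2\},
\]
and that $\ell_t(i)\to1-\omega$ for $i\in E_1$. Since $W_t(p^*,q^*)$ is bounded, $p_t$ is bounded away from zero on $E_1$.

For $\zeta\in Z_1$ and small $\epsilon>0$, the strategy $(1-\epsilon)p^*+\epsilon\zeta$ is optimal. Choose finitely many optimal $r$ for which the differences $r-p^*$ span $Z_1-p^*$. Each $W_t(r,q^*)-W_t(p^*,q^*)$ converges, so $\sum_{i\in E_1}(\zeta(i)-\zeta'(i))\log p_t(i)$ converges for all $\zeta,\zeta'\in Z_1$. As in the proof of Theorem \ref{IncumbentThm}, any two limit points of $p_t$ coincide. The same argument applies to $q_t$.

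It remains to show that the limits are optimal. For $i\in E_1$, the left side of (\ref{Row}) is bounded and $\ell_s(i)\to1-\omega$. Hence $\sum_sB_s/n_s=(1-\omega+o(1))\log t$. If $\ell_t(i)$ converged to a number below $1-\omega$ for some action $i$, the right side of (\ref{Row}) would tend to infinity. Its left side is at most zero, so this cannot happen. Thus the limit of $q_t$ holds every row to at most $\omega$, and it is optimal. By symmetry, the limit of $p_t$ is optimal as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Akin and Losert(1984)]{akin1984}
\textsc{Akin, E. and V. Losert} (1984): ``Evolutionary dynamics of zero-sum games,'' \emph{Journal of Mathematical Biology}, 20, 231--258.

\bibitem[Beggs(2005)]{beggs2005}
\textsc{Beggs, A.~W.} (2005): ``On the convergence of reinforcement learning,'' \emph{Journal of Economic Theory}, 122, 1--36.

\bibitem[Bena\"im(1997)]{benaim1997}
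\textsc{Bena\"im, M.} (1997): ``Vertex-reinforced random walks and a conjecture of Pemantle,'' \emph{Annals of Probability}, 25, 361--392.

\bibitem[Brandl and Brandt(2024)]{brandl2024}
\textsc{Brandl, F. and F. Brandt} (2024): ``A natural adaptive process for collective decision-making,'' \emph{Theoretical Economics}, 19, 667--703.

\bibitem[Cai et~al.(2023)]{cai2023}
\textsc{Cai, Y., H. Luo, C.-Y. Wei, and W. Zheng} (2023): ``Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback,'' \emph{Advances in Neural Information Processing Systems}, 36.

\bibitem[Fishburn(1984)]{fishburn1984}
\textsc{Fishburn, P.~C.} (1984): ``Probabilistic social choice based on simple voting comparisons,'' \emph{Review of Economic Studies}, 51, 683--692.

\bibitem[Fisher and Ryan(1992)]{fisher1992}
\textsc{Fisher, D.~C. and J. Ryan} (1992): ``Optimal strategies for a generalized `scissors, paper, and stone' game,'' \emph{American Mathematical Monthly}, 99, 935--942.

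\bibitem[Goldman and Tucker(1956)]{goldman1956}
\textsc{Goldman, A.~J. and A.~W. Tucker} (1956): ``Theory of linear programming,'' in \emph{Linear Inequalities and Related Systems}, Princeton University Press, 53--97.

\bibitem[Grilli et~al.(2017)]{grilli2017}
\textsc{Grilli, J., G. Barab\'as, M.~J. Michalska-Smith, and S. Allesina} (2017): ``Higher-order interactions stabilize dynamics in competitive network models,'' \emph{Nature}, 548, 210--213.

\bibitem[Kreweras(1965)]{kreweras1965}
\textsc{Kreweras, G.} (1965): ``Aggregation of preference orderings,'' in \emph{Mathematics and Social Sciences I}, Mouton, 73--79.

\bibitem[Laffond et~al.(1993)]{laffond1993}
\textsc{Laffond, G., J.-F. Laslier, and M. Le~Breton} (1993): ``The bipartisan set of a tournament game,'' \emph{Games and Economic Behavior}, 5, 182--201.

\bibitem[Laslier and Laslier(2017)]{laslier2017}
\textsc{Laslier, B. and J.-F. Laslier} (2017): ``Reinforcement learning from comparisons: Three alternatives are enough, two are not,'' \emph{Annals of Applied Probability}, 27, 2907--2925.

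\bibitem[Laslier(1997)]{laslier1997}
\textsc{Laslier, J.-F.} (1997): \emph{Tournament Solutions and Majority Voting}, Springer.

\bibitem[Pemantle(2007)]{pemantle2007}
\textsc{Pemantle, R.} (2007): ``A survey of random processes with reinforcement,'' \emph{Probability Surveys}, 4, 1--79.

\bibitem[Robbins(1952)]{robbins1952}
\textsc{Robbins, H.} (1952): ``Some aspects of the sequential design of experiments,'' \emph{Bulletin of the American Mathematical Society}, 58, 527--535.

\bibitem[Tucker(1956)]{tucker1956}
\textsc{Tucker, A.~W.} (1956): ``Dual systems of homogeneous linear relations,'' in \emph{Linear Inequalities and Related Systems}, Princeton University Press, 3--18.

\end{thebibliography}

\end{document}
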